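\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}[1]{E^{[#1]}}
\newcommand{\pa}{\partial}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Higher-Order Prolongations of Lie Algebroids\\ via Time-Dependent Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J\'o\'zwikowski and Rotkiewicz that the prolongations of an almost-Lie (resp.\ Lie) algebroid are strong almost-Lie (resp.\ Lie) higher algebroids. A time-dependent section acts on jets of admissible curves by a vector field. Two commutation rules for these fields, both checked in order one, give the theorem in all orders at once.
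\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This note reproves the result that supplies the theory of \emph{higher algebroids} of J\'o\'zwikowski and Rotkiewicz with its principal examples \cite[Proposition~4.13]{JR18}: for every $k\geq1$, the $k$th prolongation of an almost-Lie (resp.\ Lie) algebroid is a strong almost-Lie (resp.\ Lie) higher algebroid. This is Theorem~\ref{thm:main} below. Our proof takes only definitions from the literature.

\head{What has to be proved?} The prolongation of an algebroid $E$ consists of a manifold $\E k$ and a relation $\kappa^{[k]}$ between $\T^kE$ and $\T\E k$. There are two points of substance. The relation is defined as an intersection, and this intersection must be large enough to be a vector bundle comorphism. In the Lie case the relation must also respect brackets.

The proof in \cite{JR18} imports the first point, as well as the almost-Lie axiom, from \cite[Theorem~4.5 and Proposition~4.6]{JR15}. For the second point it restates the Jacobi identity as a property of $\kappa^{[1]}$, using Poisson-geometric results of \cite{GU99,G12}. It then carries this property through tangent lifts and restrictions \cite[Lemma~2.29, Propositions~2.28 and~4.11]{JR18}. Homogeneity is obtained by following three gradings of $\T\T^{k-1}E$, and strongness by an induction on ultracores.

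\head{Towards a short proof.} Every element of $\T^kE$ is the jet of a time-dependent section $s$ along a curve, and $\kappa^{[k]}$ turns out to send it to the value of an explicit vector field $\delta_s$. If $D$ denotes the total time derivative, the two points above become
\[
[\delta_s,D]=0,\qquad [\delta_s,\delta_u]=\delta_{[s,u]}.
\]
The first rule says that the anchor preserves brackets. It yields both the comorphism property and the almost-Lie axiom. It also reduces the second rule to order one, where that rule is the Jacobi identity. Homogeneity and strongness can be read off the equations of $\kappa^{[k]}$. We therefore need neither the structure theory of \cite{JR15}, nor Poisson structures, nor a calculus of relations.

\head{Related approaches.} The fields $\delta_s$ and the ideas behind both rules are not new. The closest source is Mart\'{\i}nez \cite[Sections~3 and~4]{M15}, from whom we take the coordinates on $\E k$, the operator $D$ and the formula for $\delta_s$. For Lie algebroids he uses flows to show that complete lifts commute with $D$. Grabowska and Grabowski \cite[Theorem~3]{GG08} proved that compatibility of the anchor with the bracket is what makes variations tangent to the space of admissible paths. Forms of the second rule appear in the action of time-dependent sections on paths used by Crainic and Fernandes \cite{CF03}, and in the gauge symmetries of Bojowald, Kotov and Strobl \cite{BKS05}. Testing a field that commutes with $D$ on the undifferentiated variables is a standard device for evolutionary vector fields \cite[Chapter~5]{O93}.

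Within the theory of higher algebroids, \cite[Example~4.14]{JR18} observes that $\kappa^{[2]}$ arises from $\kappa^{[1]}$ by differentiation, and the axioms are expressed through lifts of sections in \cite[Proposition~4.9]{JR18} and \cite{R24}. The contribution of this note is to derive the whole theorem, including its imported parts, from the two rules, and to prove those rules in a few lines.

\head{Organization of the paper.} Section~\ref{sec:def} collects the definitions. The two rules are proved in Section~\ref{sec:fields} and the theorem in Section~\ref{sec:proof}. Section~\ref{sec:final} comments on the hypotheses and on algebroid lifts. Two routine lemmas are verified in Appendix~\ref{sec:app}.

\section{Recollection of (Lie) higher algebroids}\label{sec:def}

\head{Algebroids as relations.} A \emph{skew algebroid} is a vector bundle $\sigma\colon E\to M$ with an anchor $\rho\colon E\to\T M$ and a skew-symmetric bilinear bracket of sections such that $[a,fb]=f[a,b]+\rho(a)(f)\,b$. It is \emph{almost-Lie} (AL) if $\rho[a,b]=[\rho(a),\rho(b)]$, and \emph{Lie} if the Jacobi identity holds as well.

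In a chart $E|_U=U\times\R^r$ with coordinates $(x,y)$, sections are $\R^r$-valued functions of $x$. Write $\rho_a$ for componentwise differentiation along $\rho(a)$. Then
\begin{equation}\label{eq:bracket}
[a,b]=\rho_ab-\rho_ba+c(a,b),
\end{equation}
where $c\colon\R^r\times\R^r\to\R^r$ is bilinear and skew-symmetric. The dependence of $\rho$ and $c$ on $x$ is left implicit.

The same structure is encoded by a relation $\kappa\subset\T E\times\T E$. For $a,b$ in one fibre of $E$, vectors $X\in\T_bE$ and $Y\in\T_aE$ are related when
\[
\T\sigma(X)=\rho(a),\qquad \T\sigma(Y)=\rho(b),\qquad Y-\T a(\rho(b))=\bigl(X-\T b(\rho(a))\bigr)+[a,b].
\]
Here $a,b$ are extended to sections, and vertical vectors are identified with elements of the fibre. By \eqref{eq:bracket} the derivatives of the extensions cancel, and for $X=(x,\xi,x',\xi')$, $Y=(x,y,\delta x,\delta y)$ the conditions read
\begin{equation}\label{eq:kappa}
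x'=\rho(y),\qquad \delta x=\rho(\xi),\qquad \delta y=\xi'+c(y,\xi).
\end{equation}
Thus $\kappa$ is well defined, and it determines the anchor and the bracket.

\head{Higher tangent bundles.} The bundle $\T^kN$ consists of $k$-jets at $t=0$ of curves in a manifold $N$. In a chart its points are curves $z(t)$ modulo $t^{k+1}$, and its coordinates $z^{(j)}$, $0\leq j\leq k$, are their derivatives at $0$. The flip $\kappa^k_N\colon\T^k\T N\to\T\T^kN$ reads the jet of $(z(t),\delta z(t))$ as the vector $\delta z(t)$ at the point $z(t)$. The inclusions of $\T^kN$ in $\T^{k-1}\T N$ and in $\T\T^{k-1}N$ send $z(t)$ to $(z(t),\dot z(t))$ modulo $t^k$.

Equations \eqref{eq:kappa} present $\kappa$ as a graph, so $\T^k\kappa$ is given by the same equations for curves modulo $t^{k+1}$. The \emph{tangent lift} of $E$ is the algebroid $\T^kE\to\T^kM$ with relation $\kappa^k_E\circ\T^k\kappa\circ(\kappa^k_E)^{-1}$. Its local data are therefore $\rho$ and $c$ evaluated along curves, and its anchor is $\kappa^k_M\circ\T^k\rho$.

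\head{Comorphisms and subalgebroids.} A \emph{vector bundle comorphism} from $A_1\to B_1$ to $A_2\to B_2$, covering a smooth map $\phi\colon B_2\to B_1$, is the union of the graphs of a smooth family of linear maps $(A_1)_{\phi(p)}\to(A_2)_p$, $p\in B_2$. It is a vector subbundle of $A_1\times A_2$ over the graph of $\phi$.

Let $A'\to B'$ be a vector subbundle of a skew algebroid $A\to B$. Call a section of $A$ \emph{adapted} if its values on $B'$ lie in $A'$. Then $A'$ is a \emph{subalgebroid} if the anchor maps $A'$ into $\T B'$ and brackets of adapted sections are adapted. In a product of algebroids, anchors and brackets of pairs of sections are computed componentwise.

\begin{lem}[a test for subalgebroids]\label{lem:test}
Suppose that the anchor maps $A'$ into $\T B'$, and that near each point of $B'$ the bundle $A'$ is spanned by a family of adapted sections whose pairwise brackets are adapted. Then $A'$ is a subalgebroid.
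\end{lem}

This standard consequence of the Leibniz rule is checked in Appendix~\ref{sec:app}.

\head{Higher algebroids.} An \emph{$\mathbb N$-graded manifold} of order $k$ is a bundle $E^k\to M$ with fibre $\R^n$ whose fibre coordinates carry weights in $\{1,\dots,k\}$ and transform by weight-preserving polynomials. Base coordinates have weight $0$. The \emph{homothety} by $\lambda\in\R$ multiplies each coordinate of weight $w$ by $\lambda^w$. \emph{Reduction to order one} forgets the coordinates of weight greater than $1$, and turns $E^k$ into a vector bundle $E^1$. The same two operations apply to $\T^kE^1$, where $x^{(j)}$ and $\xi^{(j)}$ have weight $j$, and to $\T E^k$, where $\delta z$ has the weight of $z$.

The \emph{core} of $\T^kE^1$ is given by $\xi^{(0)}=0$ and $x^{(1)}=\dots=x^{(k)}=0$. The core of $\T E^k$ is given by the vanishing of $\delta x$ and of the fibre coordinates of $E^k$.

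\begin{df}[{higher algebroid, \cite[Definition~4.1]{JR18}}]\label{def:HA}
Let $\kappa^k$ be a comorphism from $\T^kE^1\to\T^kM$ to $\T E^k\to E^k$, covering $\rho^k\colon E^k\to\T^kM$. The pair $(E^k,\kappa^k)$ is a \emph{skew higher algebroid} if $\kappa^k$ is invariant under homotheties and its reduction to order one is the relation of a skew algebroid on $E^1$, with anchor $\rho$ say. It is called
\begin{enumerate}[(i)]\itemsep=0pt
\item \emph{almost-Lie} if $\T\rho^k(Y)=\kappa^k_M(\T^k\rho(X))$ for all $(X,Y)\in\kappa^k$;
\item \emph{Lie} if $\kappa^k$ is a subalgebroid of the product of the tangent lift $\T^kE^1$ and the tangent algebroid $\T E^k$;
\item \emph{strong} if $\kappa^k$ induces an isomorphism between the cores.
\end{enumerate}
\end{df}

\begin{df}[{prolongation, \cite{JR15}, \cite[Section~4.2]{JR18}}]\label{def:prol}
For a skew algebroid $E$ define subsets $\E k\subset\T^{k-1}E$ by
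\[
\E1=E,\qquad \E2=\{X\in\T E:\T\sigma(X)=\rho(\tau_E(X))\},\qquad \E{k+1}=\T\E k\cap\T^kE\quad(k\geq2),
\]
where $\tau_E\colon\T E\to E$ is the tangent projection. Homotheties act on $\E k$ by $a(t)\mapsto\lambda a(\lambda t)$. The \emph{$k$th prolongation} of $E$ is $\E k$ together with the relation
\[
\kappa^{[k]}=\bigl(\kappa^{k-1}_E\circ\T^{k-1}\kappa\bigr)\cap\bigl(\T^kE\times\T\E k\bigr).
\]
\end{df}

\section{Time-dependent sections as vector fields}\label{sec:fields}

The prolongation is defined globally and the axioms can be checked locally on $M$, so from now on we work over a chart $U$.

\head{The total derivative.} Consider smooth functions of finitely many of the variables
\[
t,\quad x,\quad y=y^{(0)},\quad y^{(1)},\quad y^{(2)},\ \dots
\]
A vector field in these variables is specified by its values on them and acts on functions by the chain rule. The \emph{total derivative} is the field
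\[
Dt=1,\qquad Dx=\rho(y),\qquad Dy^{(j)}=y^{(j+1)}.
\]
A curve $(x(t),y(t))$ in $E$ is \emph{admissible} if $\dot x=\rho(y)$. Along such a curve $D$ acts as $\mathrm d/\mathrm dt$.

\begin{lem}[coordinates on the prolongation]\label{lem:coord}
The set $\E k$ consists of the $(k-1)$-jets of admissible curves. It is an $\mathbb N$-graded manifold with coordinates $x,y^{(0)},\dots,y^{(k-1)}$ of weights $0,1,\dots,k$, embedded in $\T^{k-1}E$ by $x^{(j)}=D^jx$, $j<k$.
\end{lem}

This description is known (see \cite[Theorem~2.3.7]{BGG15} and \cite[Section~3]{M15}), and we verify it in Appendix~\ref{sec:app}. The function $D^kx$ also involves only the listed coordinates. Hence taking the $k$-jet of the base curve of an admissible curve defines a smooth map
\[
\rho^{[k]}\colon\E k\to\T^kM,\qquad x^{(j)}=D^jx\quad(j\leq k).
\]

\head{Two commutation rules.} An $\R^r$-valued function of $(t,x,y)$ will be regarded as a section depending on the parameters $t$ and $y$. Brackets and the operators $\rho_a$ act in $x$ alone. In particular, $y$ itself is a constant section. To a time-dependent section $s(t,x)$ we attach the field $\delta_s$ given by
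\begin{equation}\label{eq:delta}
\delta_st=0,\qquad \delta_sx=\rho(s),\qquad \delta_sy=Ds+c(y,s),\qquad \delta_sy^{(j)}=D^j\delta_sy.
\end{equation}
Since $Ds=\pa_ts+\rho_ys$, formula \eqref{eq:bracket} gives
\begin{equation}\label{eq:deltay}
\delta_sy=\pa_ts+[y,s].
\end{equation}

\begin{lem}[commutation rules]\label{lem:rules}
Let $s,u$ be time-dependent sections.
\begin{enumerate}[(i)]\itemsep=0pt
\item If $E$ is almost-Lie, then $[\delta_s,D]=0$.
\item If $E$ is Lie, then $[\delta_s,\delta_u]=\delta_{[s,u]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:delta} the commutator kills $t$ and every $y^{(j)}$. On $x$ we have
\[
\delta_sDx=\rho_s\rho(y)+\rho(\pa_ts+[y,s]),\qquad D\delta_sx=\rho(\pa_ts)+\rho_y\rho(s),
\]
and the difference is $\rho[y,s]-[\rho(y),\rho(s)]=0$.

(ii) Both sides kill $t$ and, by (i), commute with $D$. As $y^{(j)}=D^jy$, it suffices to compare them on $x$ and $y$. On $x$ the claim is $[\rho(s),\rho(u)]=\rho[s,u]$. The derivative of $\delta_uy$ with respect to $y$ in the direction of a section $v$ is $\rho_vu+c(v,u)$, which equals $\rho_uv+[v,u]$ by \eqref{eq:bracket}. Taking $v=\delta_sy$ in the chain rule gives
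\[
\delta_s\delta_uy=\rho_s(\delta_uy)+\rho_u(\delta_sy)+[\delta_sy,u].
\]
The sum of the first two terms is symmetric in $s$ and $u$. Therefore
\[
[\delta_s,\delta_u]y=[\delta_sy,u]+[s,\delta_uy]=\delta_{[s,u]}y.
\]
The last step follows from \eqref{eq:deltay}, because $\pa_t+[y,\cdot\,]$ is a derivation of the bracket by the Jacobi identity.
\end{proof}

\head{Two lifts of a section.} The function $\delta_sy^{(j)}$ involves only $t,x,y^{(0)},\dots,y^{(j)}$. So $\delta_s$ defines a vector field on $\R\times\E k|_U$, tangent to the slice $t=0$. Let $s^{[k]}$ be the resulting vector field on $\E k|_U$.

Let $s^{(k)}$ be the section of $\T^kE$ that sends the jet of $x(t)$ to the jet of $(x(t),s(t,x(t)))$. \emph{Every element $(x(t),\xi(t))$ of $\T^kE$ over $U$ is a value of some $s^{(k)}$}: take $s(t,x)=\xi(t)$. Moreover,
\begin{equation}\label{eq:lift}
[s^{(k)},u^{(k)}]=[s,u]^{(k)}.
\end{equation}
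Indeed, the derivative of the fibre component of $u^{(k)}$ in a direction $\delta x(t)$ is $\pa_xu(t,x(t))\,\delta x(t)$. Hence each term of \eqref{eq:bracket} for $s^{(k)},u^{(k)}$ is the corresponding term for $s,u$, evaluated along $(t,x(t))$.

\section{Prolongations as higher algebroids}\label{sec:proof}

\begin{thm}[{\cite[Proposition~4.13]{JR18}}]\label{thm:main}
For every almost-Lie algebroid $E$ and every $k\geq1$, the prolongation $(\E k,\kappa^{[k]})$ is a strong almost-Lie higher algebroid. If $E$ is a Lie algebroid, the prolongation is a strong Lie higher algebroid.
\end{thm}

\begin{proof}
Take $X=(x(t),\xi(t))\in\T^kE$, and let $Y=(\delta x(t),\delta y(t))$ be a vector tangent to $\T^{k-1}E$ at a point $p=(\bar x(t),y(t))$. By \eqref{eq:kappa}, $X$ and $Y$ are related by $\kappa^{k-1}_E\circ\T^{k-1}\kappa$ exactly when
\begin{equation}\label{eq:main}
\bar x\equiv x,\qquad \dot x\equiv\rho(y),\qquad \delta x\equiv\rho(\xi),\qquad \delta y\equiv\dot\xi+c(y,\xi)\pmod{t^k}.
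\end{equation}

\head{The comorphism property.} Given $x(0)$ and $y(t)$, the second congruence determines $x(t)$ modulo $t^{k+1}$, so to this order $x(t)$ agrees with the exact solution of $\dot x=\rho(y)$. Thus the first two congruences say precisely that $p\in\E k$ and that $X$ lies over $\rho^{[k]}(p)$. The last two express $Y$ as a smooth function of $(p,X)$, linear in $X$. It remains to see that this $Y$ is tangent to $\E k$.

Represent $p$ by an admissible curve $(x(t),y(t))$ and choose $s$ with $X=s^{(k)}(\rho^{[k]}(p))$. We may take $\xi(t)=s(t,x(t))$. By \eqref{eq:delta}, the functions $\rho(\xi)$ and $\dot\xi+c(y,\xi)$ are the values of $\delta_sx$ and $\delta_sy$ along the curve. Differentiating $j<k$ times and using Lemma~\ref{lem:rules}(i), we find the components of $Y$:
\begin{equation}\label{eq:comp}
\delta x^{(j)}=D^j\delta_sx=\delta_s(D^jx),\qquad \delta y^{(j)}=D^j\delta_sy=\delta_sy^{(j)},
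\end{equation}
evaluated at $t=0$ and $p$. Since $\E k$ is embedded by $x^{(j)}=D^jx$, this says that
\begin{equation}\label{eq:Y}
Y=s^{[k]}(p)\in\T_p\E k.
\end{equation}
Hence $\kappa^{[k]}$ is the whole solution set of \eqref{eq:main}, and it is a comorphism covering $\rho^{[k]}$.

\head{Weights and cores.} Homotheties replace $t$ by $\lambda t$ in all the curves and multiply $y$ and $\delta y$ by $\lambda$. This preserves \eqref{eq:main}. Reduction to order one leaves the equations \eqref{eq:main} at $t=0$, which are the equations \eqref{eq:kappa} of $\kappa$. So the prolongation is a skew higher algebroid.

On the cores $y(t)=0$ and $x(t)$ is constant. For $\xi^{(0)}=0$ the equations then give $\delta x^{(0)}=0$ and $\delta y^{(j)}=\xi^{(j+1)}$, $0\leq j<k$. This is an isomorphism between the cores, so the prolongation is strong.

\head{The almost-Lie axiom.} By \eqref{eq:Y}, the vector $\T\rho^{[k]}(Y)$ has components $\delta_s(D^jx)$, $j\leq k$. The vector $\kappa^k_M(\T^k\rho(X))$, at the same point $\rho^{[k]}(p)$, has components $D^j\rho(s)=D^j\delta_sx$. These agree by Lemma~\ref{lem:rules}(i).

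\head{The Lie axiom.} The almost-Lie axiom says that the anchor of $\T^kE\times\T\E k$ maps $\kappa^{[k]}$ to vectors tangent to its base, the graph of $\rho^{[k]}$. By \eqref{eq:Y}, the sections $(s^{(k)},s^{[k]})$ are adapted to $\kappa^{[k]}$ and span it over $U$. If $E$ is Lie, then \eqref{eq:lift} and Lemma~\ref{lem:rules}(ii) give
\[
\bigl[(s^{(k)},s^{[k]}),(u^{(k)},u^{[k]})\bigr]=\bigl([s,u]^{(k)},[s,u]^{[k]}\bigr),
\]
which is again adapted. By Lemma~\ref{lem:test}, $\kappa^{[k]}$ is a subalgebroid.
\end{proof}

\section{Final remarks}\label{sec:final}

\head{Necessity of the hypotheses.} For any skew algebroid, the computation in Lemma~\ref{lem:rules}(i) gives $[\delta_s,D]x=\rho[y,s]-[\rho(y),\rho(s)]$. If $k\geq2$, tangency of $Y$ forces this expression to vanish at $p$, as the case $j=1$ of \eqref{eq:comp} shows. So for $k\geq 2$ the relation $\kappa^{[k]}$ is a comorphism only if $E$ is almost-Lie, which is the counterpart for jets of \cite[Theorem~3]{GG08}. Likewise, for an AL algebroid
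\[
\bigl([\delta_s,\delta_u]-\delta_{[s,u]}\bigr)y=[[y,s],u]+[s,[y,u]]-[y,[s,u]],
\]
so the prolongation is Lie only if $E$ is.

\head{Algebroid lifts.} For a time-independent section $s$ and $0\leq\alpha\leq k$, the section $(t^\alpha s)^{(k)}$ is $k!/(k-\alpha)!$ times the $(k-\alpha)$-lift of \cite[Definition~4.4]{JR18}. By \eqref{eq:Y}, the field $(t^\alpha s)^{[k]}$ is the same multiple of the algebroid lift of \cite[Definition~4.8]{JR18}. For prolongations, the bracket relations of \cite[Proposition~4.9]{JR18}, factorials included, are thus the image of the identity $[t^\alpha s,t^\beta u]=t^{\alpha+\beta}[s,u]$.

\appendix
\section{Appendix -- two routine verifications}\label{sec:app}

\head{A proof of Lemma~\ref{lem:test}.} Let $a$ be adapted and let $b$ vanish on $B'$. All three terms of \eqref{eq:bracket} vanish on $B'$, the first because $\rho(a)$ is tangent to $B'$. Hence the bracket of two adapted sections, restricted to $B'$, depends only on their restrictions. Locally we may therefore replace them by finite sums $\sum f_ia_i$ and $\sum g_ja_j$ with the $a_i$ in the given family. By the Leibniz rule, the bracket of these sums is a combination of the $a_i$ and the $[a_i,a_j]$ with function coefficients, so it is adapted.\hfill$\square$

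\head{A proof of Lemma~\ref{lem:coord}.} Let $F_j$ be the $j$th derivative of $\dot x-\rho(y)$ at $t=0$. It equals $x^{(j+1)}$ minus a function of the $x^{(i)},y^{(i)}$ with $i\leq j$. So the equations $F_0=\dots=F_{k-2}=0$ are independent, and they cut out a submanifold $Z_k\subset\T^{k-1}E$ with coordinates $x,y^{(0)},\dots,y^{(k-1)}$. Any values of these coordinates are attained by an admissible curve: take $y(t)$ polynomial and solve $\dot x=\rho(y)$ near $t=0$. Thus $Z_k$ is the set of $(k-1)$-jets of admissible curves, and $x^{(j)}=D^jx$ on it.

By definition $Z_1=\E1$ and $Z_2=\E2$. An element of $\T^kE$, viewed as a vector tangent to $\T^{k-1}E$, differentiates $F_j$ to $F_{j+1}$. For $k\geq2$ it therefore lies in $\T Z_k$ exactly when $F_0=\dots=F_{k-1}=0$. Hence $\T Z_k\cap\T^kE=Z_{k+1}$, and $Z_k=\E k$ for all $k$.

The homothety by $\lambda$ multiplies $y^{(j)}$ by $\lambda^{j+1}$. A change of frame $y\mapsto G(x)y$ replaces $y^{(j)}$ by $D^j(G(x)y)$. This is a polynomial of weight $j+1$ in the fibre coordinates, since $D$ raises the weight of a $t$-independent polynomial by one.\hfill$\square$

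\end{document}
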